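# Sublinear-Round Algorithms and Near-Linear Lower Bounds for Exact K-Core Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-core decomposition of an $n$-vertex graph can be approximated in few parallel rounds, but exact algorithms follow the peeling process and may need about $n$ of them. We study when this can be avoided. We compute the exact decomposition deterministically in $O(n^{2/3})$ rounds of the congested clique, and in $\tilde O(n^{7\epsilon/2})$ MapReduce rounds or streaming passes with $\tilde O(n^{2-\epsilon})$ memory. In the vertex-centric CONGEST model, by contrast, we prove that peeling is essentially optimal: $n^{1-o(1)}$ rounds are necessary on networks of diameter $O(n^{1/3})$. This bound is unconditional, and the best previous unconditional bound was $\tilde\Omega(\sqrt n)$. Finally, we place the complexity in the broadcast congested clique between $n^{2/3-o(1)}$ and $\tilde O(n^{4/5})$.

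## 1 Introduction

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. The cores are nested, so they give every vertex a score, its coreness. This score is widely used to rank vertices, find communities and order the work of other graph algorithms.

On one machine, all coreness numbers are found in linear time by peeling, that is, by repeatedly deleting a vertex of small degree (Matula & Beck, 1983). Each deletion may depend on the previous one, and the problem is P-complete (Anderson & Mayr, 1984). For this reason Esfandiari, Lattanzi and Mirrokni (2018) turned to approximation. Their sketch gives a $(1-\epsilon)$-approximation in one streaming pass or $O(\log n)$ MapReduce rounds, whereas the exact vertex-centric algorithm of Montresor et al. (2013) can take linearly many rounds.

Here we return to the exact problem and ask whether about $n$ rounds are really needed. The answer depends on the model. They are needed when messages travel along the edges of the graph. They are not needed when machines with enough memory can all talk to each other.

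**Our Contributions.** The table lists our bounds for exact decomposition of simple unweighted graphs. The notation $\tilde O$ hides polylogarithmic factors.

| Model | Rounds or passes | Statement |
|---|---|---|
| MapReduce or streaming, memory $\tilde O(n^{2-\epsilon})$, $\epsilon\le 1/3$ | $\tilde O(n^{7\epsilon/2})$ | Corollary 4.1 |
| MapReduce or streaming, memory $O(S)$, $S\ge n$ | $O(n^{3/2}/\sqrt S)$ | Corollary 4.1 |
| Congested clique | $O(n^{2/3})$ | Corollary 4.2 |
| Broadcast congested clique | $O(n^{4/5}\log n)$ | Theorem 4.3 |
| Broadcast congested clique | at least $n^{2/3-o(1)}$ | Theorem 5.4 |
| CONGEST, diameter at most $D$, $D\ge17$ | at least $\min\{n,(nD)^{3/4}\}/n^{o(1)}$ | Theorem 5.3 |

To our knowledge, these are the first exact algorithms for general graphs that use $n^{1-\Omega(1)}$ clique rounds, or $n^{1-\Omega(1)}$ passes with $n^{2-\Omega(1)}$ memory. All of them use polynomial local time, and all but the broadcast algorithm are deterministic. The lower bounds allow randomization and unlimited local computation.

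The algorithms rest on two adaptive sketches. The first keeps edges between vertices that are close to being deleted. The second forecasts the peeling by giving vertices credit for deletions that have not happened yet. Either the credit is later justified, or it exposes a large set of vertices that the process hardly touches. The second case can occur only a few times.

**Related Work.** Approximate decomposition in massively parallel models was developed further by Ghaffari et al. (2019) and Mitrović et al. (2026). The dynamic question raised by Esfandiari et al. has a conditional negative answer (Couto & Fernandes, 2025).

For exact streaming, Assadi et al. (2024) build on the hidden pointer chasing of Assadi, Chen and Khanna (2019) to show that $p$ passes need $\tilde\Omega(n^2/p^3)$ space. Together with our algorithm, this shows that the pass complexity at space $n^{2-\epsilon}$ is $n^{\Theta(\epsilon)}$. They also give a two-party protocol with $\tilde O(n)$ communication, which still deletes vertices one at a time. Like that protocol, our first sketch tracks how far each degree is from the threshold. With $\tilde O(n)$ space no truly sublinear pass bound is known (see Ghosh & Janfaza, 2026), and we do not obtain one.

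In CONGEST, $O(n)$ rounds suffice (Montresor et al., 2013; Chan et al., 2019). Blin et al. (2026) ask whether $O(D)+o(n)$ rounds are possible. They prove an $\tilde\Omega(\sqrt n)$ lower bound at logarithmic diameter. They also prove a near-linear bound that restricts local computation and assumes that circuit evaluation has no polynomial parallel speedup. Theorem 5.3 excludes $O(D)+n^{1-\Omega(1)}$ rounds with neither condition. Their bounds hold already for the 3-core and extend to approximation, while ours need large $k$ and exact answers.

We borrow several tools. The second sketch is inspired by graph containers (Kleitman & Winston, 1982), multiplicative weights, and marking algorithms for paging (Fiat et al., 1991). The broadcast algorithm combines the power-sum encoding of Becker et al. (2011) with the idea of batch codes (Ishai et al., 2004). The lower bounds use XORs of table entries (Maurer, 1992), alternating extraction (Dziembowski & Pietrzak, 2007), and pointer chasing across a long network (Nanongkai et al., 2011). They also use the graphs of Ruzsa and Szemerédi (1978), which hide an induced matching in a similar way in work of Assadi and Raz (2020) and Assadi, Kol and Oshman (2020).

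## 2 Preliminaries

Throughout, $G=(V,E)$ has $n$ vertices, $n$ is sufficiently large, and $N(v)$ is the neighborhood of $v$. Logarithms are binary, and memory is measured in words of $O(\log n)$ bits.

**Cores and peeling.** The coreness $C(v)$ is the largest $k$ such that $v$ lies in the $k$-core. The *core labeling* lists all these numbers, and the degeneracy is their maximum. Peeling starts with $k=0$. It may delete any vertex of current degree at most $k$ and label it $k$. It increments $k$ when all remaining degrees exceed $k$. Every execution yields the core labeling.

**Threshold closure.** Let $H$ be a graph with integer thresholds $\theta(v)$. Starting with no active vertices, activate $v$ once it has at least $\theta(v)$ active neighbors. A set $X$ is *closed* if no $v\notin X$ has $|N(v)\cap X|\ge\theta(v)$. The final active set is the smallest closed set, and we call it the *closure*.

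**Lemma 2.1.** *The core labeling reduces to $\lceil\log n\rceil$ successive closure computations on subgraphs of $G$.*

*Proof.* Suppose that for each $v$ we know the dyadic interval of length $2^j$ containing $C(v)$. Let $k(v)$ be the first element of its upper half. Let $d^+(v)$ count the neighbors of $v$ whose interval is the same or higher. Keep only the edges whose ends have the same interval, and set $\theta(v)=d^+(v)-k(v)+1$.

The $k(v)$-core contains all vertices with higher intervals and none with lower ones. So among the vertices that share the interval of $v$, activation coincides with peeling down to that core. The closure is therefore $\{v:C(v)<k(v)\}$, and it halves every interval. ∎

**Streaming and MapReduce.** A streaming algorithm reads the edges in several passes, in arbitrary order. In MapReduce with memory $O(S)$, where $S\ge n$, the edges are spread over $O(n^2/S)$ machines. Each machine sends and receives $O(S)$ words per round. Our sketches access the graph through *scans*. A scan computes sums over the edges and collects the edges that pass a test, both specified by the current state.

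**Distributed models.** Each vertex is a processor that knows its neighbors, and messages have $O(\log n)$ bits. In a round of CONGEST, a vertex sends a message to each neighbor. In the congested clique, it sends a separate message to every vertex. In the broadcast congested clique, it sends the same message to all of them.

## 3 Sketching Exact $k$-Cores

### 3.1 Sketching the vertices close to deletion

Fix an integer $1\le T\le n$. During the next $T$ steps of peeling, only vertices of degree at most $k+T$ matter. These may span many edges, so we store an edge between them only if one of its ends has few such edges. Deleting any other vertex interrupts the simulation. But such a deletion lowers the degrees of many vertices that are close to the threshold, so interruptions are rare.

**Algorithm 1.** Set $R=V$ and $k=0$. While $R\neq\emptyset$, run the following *phase*.

1. Let $\delta(v)$ be the degree of $v$ in $G[R]$, and let $L=\{v\in R:\delta(v)\le k+T\}$.
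2. Permanently mark as *heavy* every $v\in L$ with more than $3T^2$ neighbors in $L$.
3. Add to the sketch every edge of $G[L]$ that has a non-heavy end.
4. While some $v\in R$ has $\delta(v)\le k$: label $v$ with $k$, delete it from $R$, and decrement $\delta$ at its neighbors in the sketch.
5. End the phase if $R=\emptyset$, if the phase has deleted a heavy vertex, or if it has had at least $T$ *events* (deletions and increments of $k$). Otherwise increment $k$ and return to Step 4.

Steps 1–3 take three scans. Steps 4 and 5 use only the sketch.

**Lemma 3.1.** *Algorithm 1 computes the core labeling.*

*Proof.* The value $\delta(v)$ is never below the current degree of $v$, so all deletions are legal.

Consider an increment. The phase has had fewer than $T$ events, so every vertex outside $L$ has had degree above $k$ throughout the phase. Hence all vertices deleted in the phase are non-heavy members of $L$, and $\delta$ is exact on $L\cap R$. So all remaining degrees exceed $k$. ∎

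**Lemma 3.2.** *The sketch has at most $7nT^2$ edges, and there are at most $6n/T+1$ phases.*

*Proof.* A vertex stays in $L$ until it is deleted. We use the following fact.

(∗) If $v\in L$ in phase $p$ and $v$ is deleted in phase $q$, then fewer than $T$ neighbors of $v$ are deleted in phases $p,\dots,q-2$.

Indeed, otherwise $v$ would have degree at most $k$ at the start of phase $q-1$, and it would be deleted in that phase.

Charge each sketch edge to an end $v$ that was non-heavy when the edge was added. Let $p$ and $p'$ be the first and last phases in which $v$ is a non-heavy member of $L$ at Step 3. In the last two of these phases, $v$ sees at most $6T^2$ neighbors in $L$ altogether. Any other charged neighbor was deleted in phases $p,\dots,p'-2$. By (∗), $v$ is charged at most $7T^2$ times.

Call a phase *long* if it has at least $T$ events. There are at most $2n$ events in total, so at most $2n/T$ phases are long. Let $P$ be the set of phases that are not long, do not directly follow a long phase, and are not last.

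Each $q\in P$ deletes a heavy vertex $a_q$. When it was marked, $a_q$ had more than $3T^2$ neighbors in $L$. It lost fewer than $T$ of them through phase $q-2$, by (∗), and fewer than $T$ in phase $q-1$. So it has at least $T^2$ neighbors in $L$ when phase $q$ starts. By (∗) again, a fixed vertex is such a neighbor for at most $T+1$ values of $q$. Thus $|P|\le n(T+1)/T^2\le 2n/T$. ∎

The two lemmas give our first theorem.

**Theorem 3.3.** *The core labeling can be computed deterministically with $O(n/T)$ scans and $O(nT^2)$ memory.*

### 3.2 Sketching with credit

With subquadratic memory, Theorem 3.3 cannot go below $\sqrt n$ scans. Our second sketch has no such limit. By Lemma 2.1 it suffices to compute the closure of an instance $(H,\theta)$, and in this subsection neighborhoods are taken in $H$.

We maintain a subset $X$ of the closure, and sets $U_i$ that serve as guesses. The guess $U_i$ says that at most $q_i$ of the next activations fall outside $U_i$. A vertex with few neighbors in $U_i$ stores those neighbors and takes a credit of $q_i$ for all the others. Running the process with these credits gives a *forecast*.

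If the forecast is small, we read the subgraph it induces and make real progress. If it is large, we save it and record the credits as debts. Should the debts be paid later, the whole forecast becomes valid. Until then, we choose the guesses to avoid the vertices that would pay them.

Fix an integer $2\le r\le n^{1/3}$ and set
$$\ell=\lceil\log n\rceil+1,\qquad \Delta=\frac nr,\qquad \tau=\Big\lfloor\frac{\Delta}{16r\log n}\Big\rfloor,\qquad Z=2r\ell n .$$
Let $q_0=0$ and $q_i=2^{i-1}$ for $1\le i\le\ell$, so that $q_\ell\ge n$. The set $U_\ell$ is always empty.

A *debt of level $i$*, for $0\le i<\ell$, is a vertex set $F$. It is *open* while $|F\cap X|<2^i$, and *paid* afterwards. The *$i$-load* of a vertex $a$ is
$$\sum_{F\ni a}\frac{2^{\lfloor |F\cap U_i|/\tau\rfloor}}{Z},$$
where the sum is over the open debts of level $i$. A *plan* is a vertex set together with at most $n$ debts.

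**Algorithm 2.** Start with $X=\emptyset$, no plans, and all $U_i$ empty. Repeat the following steps.

1. If all debts of some plan are paid, add its vertex set to $X$, discard all plans, and empty all $U_i$.
2. For each $i<\ell$, while some vertex outside $U_i$ has $i$-load at most 1, add a batch of $\tau$ such vertices to $U_i$ (all of them, if there are fewer).
3. For $b\notin X$, write $N'(b)=N(b)\setminus X$. Let $i(b)$ be the least $i$ with $|N'(b)\cap U_i|\le(\ell-i)\Delta$. Read and store $N'(b)\cap U_{i(b)}$.
4. Build the forecast $Y\subseteq V\setminus X$. Starting from $\emptyset$, add $b$ whenever
$$|N(b)\cap X|+q_{i(b)}+|N'(b)\cap U_{i(b)}\cap Y|\ \ge\ \theta(b).\tag{1}$$
5. If $|Y|\ge n/\sqrt r$, save a plan with vertex set $Y$. For each $b\in Y$ with $i(b)\ge1$, it has the debt $F_b=N'(b)\setminus U_{i(b)}$ of level $i(b)-1$. Then empty all $U_i$.
6. If instead $|Y|<n/\sqrt r$, read $H[Y]$. While some $b\in Y\setminus X$ has $|N(b)\cap X|\ge\theta(b)$, add it to $X$. If $X$ is now closed, return it.

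**Lemma 3.4.** *The set $X$ is always contained in the closure. Hence a returned set equals the closure.*

*Proof.* Only Step 1 needs an argument. Consider a paid plan that was created when the active set was $X_0$. Go through its vertices $b$ in the order of Step 4, and consider the three terms of (1).

The first term counts neighbors in $X_0$. The second is zero or, since $F_b$ is paid, at most $|F_b\cap X|$. The third counts earlier vertices of the plan that were in $U_{i(b)}$. These are disjoint sets of neighbors of $b$, and by induction they lie in the closure. So $b$ lies in the closure too. ∎

An *epoch* is the period between two consecutive emptyings of the sets $U_i$.

**Lemma 3.5.** *In an epoch with at most $2r\ell$ plans:*

*(i) every open debt $F$ of level $i$ satisfies $|F\cap U_i|\le\Delta/(4r)$;*

*(ii) Step 6 is executed $O(\ell n/\tau)$ times.*

*Proof.* For $i<\ell$, define
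$$\Psi_i=\sum_{F}\Big(1-\frac{|F\cap X|}{2^{i+1}}\Big)\frac{2^{|F\cap U_i|/\tau}}{Z},$$
summing over the open debts of level $i$. The first factor lies in $(1/2,1]$. There are at most $Z$ debts, so $\Psi_i\le1$ when the epoch starts.

Enlarging $X$ cannot increase $\Psi_i$. Since $2^x-1\le x$ on $[0,1]$, adding a batch $B$ to $U_i$ increases $\Psi_i$ by at most $2/\tau$ times the total $i$-load of $B$. This is at most $2|B|/\tau$. The increases in one epoch therefore sum to at most $2n/\tau$. So every open debt has
$$|F\cap U_i|\le\tau\log\big(2Z(1+2n/\tau)\big)\le4\tau\log n\le\Delta/(4r),$$
which proves (i).

For (ii), let Step 6 enlarge $X$ to $X'$. Suppose that, for every $i$, at most $q_i$ vertices of $X'\setminus X$ lie outside $U_i$. Then every $b\notin X$ with $|N(b)\cap X'|\ge\theta(b)$ satisfies (1). Such a $b$ is in $Y$ and hence in $X'$. So $X'$ is closed and the algorithm stops.

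Otherwise, for some $i<\ell$ there is a set $B\subseteq X'\setminus(X\cup U_i)$ of size $\max\{1,q_i\}$. This size lies between $2^{i-1}$ and $2^i$. The first factor of each open debt $F$ of level $i$ drops by at least $|F\cap B|/2^{i+1}$. This also holds if $F$ becomes paid, since it then loses its whole factor, which exceeds $1/2$. After Step 2, every vertex of $B$ had $i$-load above 1. So $\Psi_i$ drops by at least $|B|/2^{i+1}\ge1/4$. This happens at most $4(1+2n/\tau)$ times for each $i$. ∎

**Lemma 3.6.** *There are never more than $2r\ell$ plans.*

*Proof.* Otherwise, consider the first time that Step 1 finds $2r\ell$ plans, each with an open debt. Choose one open debt from each plan. Some $2r$ of them, $F_1,\dots,F_{2r}$ in order of creation, have the same level $i$. Each has been open since it was created.

Consider the moment when $F_j$ was created, say for the vertex $b$. Then $i(b)=i+1$, so
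$$|F_j\cap U_i|\ \ge\ |N'(b)\cap U_i|-|N'(b)\cap U_{i+1}|\ >\ \Delta .$$
By Lemma 3.5(i), the sets $F_1,\dots,F_{j-1}$ together contained at most $\Delta/2$ vertices of $U_i$ at that moment. So $F_j$ has more than $\Delta/2$ vertices outside all of them. The union of the $2r$ debts then has more than $r\Delta=n$ vertices, which is impossible. ∎

We can now prove the main theorem of the section.

**Theorem 3.7.** *For $2\le r\le n^{1/3}$, the core labeling can be computed deterministically, in polynomial time, with $O(r^{7/2}\log^4 n)$ scans and $O((n^2/r)\log n)$ memory.*

*Proof.* We store a plan by recording $Y$, $X$, the sets $U_i$ and the values $i(b)$ at its creation. This lets us decide, on seeing an edge $ab$, whether $a\in F_b$. So one scan computes $|F\cap X|$ and $|F\cap U_i|$ for all debts, and a second scan computes all loads.

The plans take $O(r\ell^2n)$ words. Step 3 stores at most $n\ell\Delta$ edges and Step 6 at most $n^2/r$. These edges are discarded after each iteration, which gives the memory bound.

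Run Step 2 for all levels in parallel. An epoch has at most $\ell n/\tau$ full batches. A smaller batch finishes Step 2 at its level, because enlarging $U_i$ cannot lower a load. By Lemma 3.5(ii), an epoch therefore takes $O(\ell n/\tau)=O(r^2\log^2n)$ scans.

By Lemma 3.6, within every $2r\ell+1$ epochs the algorithm stops or uses a plan in Step 1. That plan has at least $n/\sqrt r$ vertices that were outside $X$ after the previous use of a plan. So plans are used at most $\sqrt r$ times, and one closure takes $O(r^{7/2}\log^3n)$ scans. Lemma 2.1 completes the proof. ∎

## 4 MapReduce, Streaming and Clique Algorithms

### 4.1 MapReduce and streaming

In a stream, a scan is one pass. In MapReduce it takes $O(1)$ rounds. One machine holds the state and distributes it in equal pieces, and every machine forwards its piece to all the others. The machines then process their own edges. Sums are aggregated by reversing this pattern, and collected edges go directly to the first machine. Theorems 3.3 and 3.7 thus give the following.

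**Corollary 4.1.** *The exact core labeling can be computed deterministically*

*(i) in $\tilde O(n^{7\epsilon/2})$ passes or MapReduce rounds with memory $\tilde O(n^{2-\epsilon})$, for $0<\epsilon\le1/3$;*

*(ii) in $O(n^{3/2}/\sqrt S)$ passes or MapReduce rounds with memory $O(S)$, for $n\le S\le n^2$.*

### 4.2 Congested clique

Every vertex runs its own copy of Algorithm 1. Steps 1 and 2 need one broadcast per vertex each.

Suppose Step 3 adds $m_p$ edges in phase $p$. Each is reported by its end with the smaller identifier. The vertices announce how many edges they report, which numbers these edges consecutively. Edge number $j$ is sent to vertex $j \bmod n$, which forwards it to everyone. This takes $O(1+m_p/n)$ rounds. By Lemma 3.2 the total is $O(n/T+T^2)$, and we choose $T=\lceil n^{1/3}\rceil$.

**Corollary 4.2.** *The exact core labeling can be computed deterministically in $O(n^{2/3})$ rounds of the congested clique.*

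### 4.3 Broadcast congested clique

Now a vertex with many edges to report cannot hand them to others. Instead we publish sums of adjacency vectors in advance, which lets other vertices speak on its behalf.

**Theorem 4.3.** *The exact core labeling can be computed in the broadcast congested clique in $O(n^{4/5}\log n)$ rounds with high probability.*

*Proof.* Let $T=\lceil n^{1/5}\rceil$ and $g=\lceil n^{3/5}\rceil$. Identify $V$ with $\{1,\dots,n\}$, and let $x_v$ be the adjacency vector of $v$.

Each vertex broadcasts $T$ independent uniform labels from $\{1,\dots,g\}$. These define $T$ partitions of $V$ into $g$ groups each. For every group $\Gamma$, each vertex broadcasts its number of neighbors in $\Gamma$. After these $O(Tg)$ rounds, all vectors $\sum_{u\in\Gamma}x_u$ are public.

Now run Algorithm 1, and let $I_p$ be the set of vertices that enter $L$ in phase $p$. Heavy marks are permanent, so each new sketch edge has an end in $I_p$. Assign the edge to its other end, or to the smaller end if both are in $I_p$. Then $v$ must report $N(v)\cap A_v$ for a public set $A_v\subseteq I_p$.

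The vertex $v$ first announces $c_v=|N(v)\cap A_v|$. By Newton's identities, the set is then determined by the power sums
$$f_{v,j}(x_v)=\sum_{y\in A_v}x_v(y)\,y^j,\qquad j=1,\dots,c_v,$$
taken modulo a prime between $n+1$ and $2n$. Each $f_{v,j}$ is a public linear function. Let $\Gamma$ be the group of $v$ in partition number $j\bmod T$. Every $u\in\Gamma\setminus\{v\}$ broadcasts $f_{v,j}(x_u)$, and everyone obtains $f_{v,j}(x_v)$ by subtraction.

The requests do not depend on the labels. Fix $u$ and its labels. The number of values that $u$ broadcasts in phase $p$ is a sum of independent terms, one for each partition and each $v\ne u$. Each term is at most $\lceil|I_p|/T\rceil$, and the sum has mean at most $m_p/g$. By the Chernoff bound, with high probability every phase takes $O(m_p/g+(1+|I_p|/T)\log n)$ rounds. Since $\sum_p|I_p|\le n$, the total is $O(Tg+nT^2/g+(n/T)\log n)$. ∎

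## 5 Lower Bounds

We make peeling perform a long chain of lookups in random tables. Each table is stored as a dense graph and is used only for a short period. Just before that period, the chain selects one small *slice* of the table. Earlier communication is mostly wasted on the wrong slices, and later communication comes too late. Induced matchings ensure that the other slices do not disturb the lookups.

**Tables.** Let $\lambda\le d$ be powers of two, with $d$ large, and write $[d]=\{1,\dots,d\}$. By Behrend (1946), $[d]$ has a subset $A$ with no nontrivial three-term arithmetic progression and with size $\mu\ge d/2^{O(\sqrt{\log d})}$. We may take $\mu$ to be a power of two. In this section and the appendix, set
$$m=\mu d^2,\quad \ell=30\log d,\quad w=\ell\log(dm),\quad J=\lfloor\mu/\log^4d\rfloor,\quad \Sigma=d^2/\lambda,\quad \beta=\lambda d\log^3d .$$

A *table* $M$ has a bit $M[x,p]$ for each slice $x\in\{0,\dots,d-1\}$ and each of the $m$ *positions* $p=(a,i,i')\in A\times[d]\times[d]$. A *bank* consists of tables $M_{j,h}$ for $j\in[w]$ and $h\in[\ell]$. A *seed* is a string of $w$ bits, read as $\ell$ pairs $(x_h,p_h)$.

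**The chain.** There are $\Sigma$ stages of $2J$ steps each, numbered consecutively from 1. Every stage has its own *odd* bank, used in its odd steps, and its own *even* bank, used in its even steps. Step $s$ consumes the seed $z_{s-1}$ and produces $z_s$, starting from $z_0=0$.

Each bank has fixed slices $x_1,\dots,x_\ell$. In the first stage they are all 0. In later stages they are taken from the seed consumed by the last step of the previous bank of the same parity.

Step $s$ takes positions $p_1,\dots,p_\ell$ from $z_{s-1}$. A position $p_h=(a,i,i')$ is a *repeat* if an earlier step of this bank had the same $a$ in coordinate $h$. Table $M_{j,h}$ returns 0 for a repeat, and $M_{j,h}[x_h,p_h]$ otherwise. Bit $j$ of $z_s$ is the XOR of the bits returned by $M_{j,1},\dots,M_{j,\ell}$. The *answer* is the first bit of the last seed.

**The game.** Each table is held by its own player, and the players share a blackboard. A round consists of an even turn followed by an odd turn. In a turn, the players of that parity converse on a fixed schedule, writing at most $\beta$ bits each.

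The next two lemmas say that the game is hard and that peeling encodes it. Both are proved in the appendix.

**Lemma 5.1.** *Let the tables be independent and uniform. After $\Sigma J$ rounds of any deterministic protocol, any function of the blackboard equals the answer with probability at most $1/2+o(1)$.*

**Lemma 5.2.** *There are a set of $\tilde O(d^4/\lambda)$ vertices, a vertex $o$ and an integer $k$, all independent of the tables, such that every choice of tables gives a simple graph on these vertices with the following properties.*

*(i) The vertices are partitioned into one island per table and layers $0,\dots,\lambda$, with $o$ in layer $\lambda$. An edge between different parts joins consecutive layers, an odd island to layer 0, or an even island to layer $\lambda$.*

*(ii) Only $O(J\log d)$ edges leave each island, and the diameter is at most $\lambda+16$.*

*(iii) Each table determines the edges among $12d^2$ fixed vertices of its island. All other edges are independent of the tables.*

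*(iv) If the answer is 0, then $o$ is in the $k$-core. If it is 1, the $k$-core is empty.*

**Theorem 5.3.** *Let $D\ge17$. Any CONGEST algorithm that computes the core labeling or the degeneracy, with probability at least $2/3$, on all $n$-vertex graphs of diameter at most $D$ needs*
$$\min\{n,(nD)^{3/4}\}\big/2^{O(\sqrt{\log n})}$$
*rounds. In particular it needs $n^{1-o(1)}$ rounds for $D\ge n^{1/3}$, and $n^{3/4-o(1)}$ rounds for $D=17$.*

*Proof.* Let $\lambda_0$ be the largest power of two that is at most $D-16$. Take the largest $d$ for which the graph of Lemma 5.2, with $\lambda=\min\{\lambda_0,d\}$, has at most $n$ vertices. Then $d^3\ge\min\{n,(nD)^{3/4}\}/\operatorname{polylog}n$. Attach leaves to $o$ to reach $n$ vertices. This preserves the $k$-core and, as noted in Appendix B, the diameter bound.

Suppose that an algorithm finishes in $\lambda\Sigma J$ rounds. Fix its random bits so that it is correct with probability at least $2/3$ over uniform tables. Each player simulates its island and writes on the blackboard all messages that leave it. By (iii), the blackboard determines the states of all vertices in the layers.

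Split time into blocks of $\lambda$ rounds. By (i), messages that leave even islands in a block cannot depend on messages that leave odd islands in the same block. So a block can be played as an even turn followed by an odd turn. By (ii), a player writes $O(\lambda J\log d\log n)\le\beta$ bits per block.

By (iv), the output of $o$ reveals the answer, which contradicts Lemma 5.1. Hence more than $\lambda\Sigma J=d^2J\ge d^3/2^{O(\sqrt{\log d})}$ rounds are needed. ∎

**Theorem 5.4.** *Computing the core labeling or the degeneracy with probability at least $2/3$ needs $n^{2/3}/2^{O(\sqrt{\log n})}$ rounds in the broadcast congested clique.*

*Proof.* Take $\lambda=d$, with $d$ as large as possible, and add leaves as before. Then $d\ge n^{1/3}/\operatorname{polylog}n$.

Each player writes the broadcasts of the $12d^2$ vertices in (iii), which is at most $\beta$ bits per round. The blackboard determines the states of all other vertices, including $o$. By Lemma 5.1, more than $\Sigma J=dJ$ rounds are needed. ∎

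## 6 Conclusions and Future Work

Exact $k$-core decomposition needs almost linearly many rounds in the vertex-centric model, even when the diameter is far smaller. All-to-all communication, or polynomially more than linear memory, gives a polynomial speedup.

Several gaps remain. We do not know the right exponent in either clique model; in the unicast clique, lower bounds face a circuit complexity barrier (Drucker et al., 2014). We also do not know whether the near-linear CONGEST bound holds at polylogarithmic diameter. The main open problem is whether $n^{1-\Omega(1)}$ passes suffice with $\tilde O(n)$ memory.

## Appendix

## A Hardness of the Game

We prove Lemma 5.1. Let $\gamma=10^{-3}$ and $\eta=10^{-6}$. For large $d$,
$$\Sigma J\beta\le\eta dm\qquad\text{and}\qquad J(\beta+1)+1\le\eta m.\tag{2}$$

**Histories.** For the analysis, the players reveal extra bits. In round $\rho$, the bits returned in step $2\rho-1$ are revealed after the even turn. Those returned in step $2\rho$ are revealed after the odd turn. Each table outside the first stage also reveals one flag, defined below.

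Let $\Pi_s$ be everything written or revealed before step $s$. Between $\Pi_s$ and $\Pi_{s+1}$, only tables of the same parity as $s$ contribute.

Every bit of the history is a function of one table and the earlier history. So, given $\Pi_s$, the tables are independent, and each table $M$ is uniform on some set $\mathcal S_s(M)$.

We use one standard fact. Suppose that $M$ contributes at most $c$ bits between two times. Given the earlier history and all other tables, these bits split the set of $M$ into at most $2^c$ parts. So this set shrinks by a factor of more than $2^{2c}$ with probability at most $2^{-c}$.

**Flags.** Suppose that a bank takes its slices from $z_{s-1}$, so that its own steps are $s+2,s+4,\dots,s+2J$. For a table $M$ in this bank, put $\mathcal S(M)=\mathcal S_{s-1}(M)$. Call $M$ *poor* if the contents of its selected slice have probability above $2^{-(1-\gamma)m}$ under the uniform distribution on $\mathcal S(M)$. Call it *rich* otherwise. This flag is revealed right after step $s$.

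In the first stage, let $\mathcal S(M)$ be the set of all tables. Then every table of that stage is rich.

By (2), the fact above and a union bound, the following hold with probability $1-o(1)$ for every table $M$ and every step $t$ of its bank:
$$|\mathcal S(M)|\ge2^{(1-2\eta)dm},\tag{3}$$
$$|\mathcal S_t(M)|\ge2^{-2\eta m}\,|\mathcal S(M)|.\tag{4}$$

**Good steps.** The bias of a random bit $y$ is $|\mathbb E(-1)^y|$. Step $s$ is *good* if, given $\Pi_s$, every bit of $z_s$ has bias at most $d^{-10}$. Step 1 is good, because no odd table has contributed yet.

Different bits of $z_s$ come from different tables, so they are independent given $\Pi_s$. Hence, if step $s$ is good, each value of $z_s$ has conditional probability at most $2\cdot2^{-w}$. Moreover, given $\Pi_s$, the seed $z_s$ is independent of all tables of the other parity.

We will twice use the following bound. Among $\ell$ independent events of probability at most $1/100$ each, at least $\ell/3$ occur with probability at most $2^\ell\,100^{-\ell/3}\le2^{-\ell}$.

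**Few tables are poor.** Consider a bank that takes its slices from $z_{s-1}$. Condition on a history $\Pi_{s-1}$ for which step $s-1$ is good and (3) holds in this bank.

For a table $M$, let $\pi_x$ be the probability that $M$ would be poor if slice $x$ were selected. At most $2^{(1-\gamma)m}$ contents make it poor, so slice $x$ has entropy at most $1+m-\pi_x\gamma m$. By (3) and subadditivity, the entropies of the $d$ slices sum to at least $(1-2\eta)dm$. So the average of $\pi_x$ is at most $(2\eta+1/m)/\gamma\le1/100$.

Fix $j$. Under a uniform seed, the tables $M_{j,1},\dots,M_{j,\ell}$ would be poor independently. So under the actual seed, at least $\ell/3$ of them are poor with probability at most $2^{1-\ell}$.

**Few positions are spoiled.** Let $t\ge2$, and condition on a history $\Pi_{t-1}$ for which step $t-1$ is good. For the bank of step $t$, this history determines the slices, the flags, the earlier positions and the sets $\mathcal S_t(M)=\mathcal S_{t-1}(M)$.

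Let $M$ be a rich table of this bank that satisfies (4). Every member of $\mathcal S_t(M)$ is rich. So each value of the selected slice has probability at most $2^{-(1-\gamma-2\eta)m}$, and the slice has entropy at least $(1-\gamma-2\eta)m$.

Call a position *spoiled* for $M$ if it would be a repeat, or if its bit in the selected slice has bias above $1/2$. A bit of bias above $1/2$ has entropy below $0.82$. So the fraction of spoiled positions is at most
$$J/\mu+(\gamma+2\eta)/0.18\le1/100 .$$
Fix $j$. Comparing again with a uniform seed, the probability that at least $\ell/3$ such tables $M_{j,h}$ receive spoiled positions is at most $2^{1-\ell}$.

**Conclusion.** There are at most $2d^3$ steps and $w$ values of $j$, and $2^{-\ell}=d^{-30}$. So with probability $1-o(1)$, (3) and (4) hold everywhere and neither of the two unlikely events above ever occurs.

In that case all steps are good, by induction. Indeed, if the steps before $t$ are good, then for each $j$ at least $\ell/3$ of the tables $M_{j,h}$ return a bit of bias at most $1/2$. Biases of independent bits multiply under XOR, so bit $j$ of $z_t$ has bias at most $2^{-\ell/3}=d^{-10}$.

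The history $\Pi_{2\Sigma J}$ contains the entire blackboard. With probability $1-o(1)$, the answer has bias at most $d^{-10}$ given this history. ∎

## B Encoding the Chain in a Graph

We prove Lemma 5.2. We first build a threshold instance $(H,\theta)$ whose closure evaluates the chain. We then convert thresholds into degrees.

**Gates.** An AND or OR gate that feeds $f$ vertices consists of an entry vertex, $f+1$ middle vertices and an exit vertex.

- The entry is adjacent to the vertices that feed the gate. Its threshold is the number of inputs for AND, and 1 for OR. Gates without inputs give the two constants.
- Each middle vertex has threshold 1 and is adjacent to the entry and the exit.
- The exit has threshold $f+1$ and is adjacent to the $f$ vertices it feeds.

An active entry activates the whole gate. The $f$ fed vertices cannot activate the exit, so signals do not flow backwards. We simulate ordinary Boolean circuits with two *rails* per bit, where rail $c$ is active when the bit equals $c$. The number of vertices is linear in the number of gates and wires.

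**Storing a table.** The island of a table $M$ has $3d$ left groups and $3d$ right groups, each side indexed by $[3d]$. A group $g$ consists of the vertices $(g,i,c)$ for $i\in[d]$ and $c\in\{0,1\}$. For every slice $x$ and position $(a,i,i')$, join
$$\text{left }(x+a,\,i,\,c)\quad\text{to}\quad\text{right }(x+2a,\,i',\,c')\qquad\text{iff}\qquad c\oplus c'=M[x,(a,i,i')].$$
A pair of groups arises from at most one pair $(x,a)$. The degrees of these $12d^2$ *table vertices* do not depend on $M$.

Left table vertices have threshold $d+2$, and right ones have threshold $d+3$. They are connected to gates as follows.

- For each group $g$, a gate $\mathrm{enable}(g)$ feeds $d$ helper vertices of threshold 1. Each of these is adjacent to the whole group.
- For each table vertex $y$, a gate $\mathrm{select}(y)$ feeds two helper vertices of threshold 1, both adjacent to $y$.
- Each right table vertex $y$ is the only input of a gate $\mathrm{read}(y)$.

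**Controlling a table.** The island receives its slice $x$ and its $J$ positions, and it sends out $J$ bits. Each rail crosses the boundary on a single edge, giving $O(J\log d)$ edges.

For each of its steps $s$, the island has an ordinary circuit of size $\tilde O(d)$. This circuit takes $x$, the position $(a,i,i')$, and a $\mu$-bit record of the values of $a$ used so far. It updates the record, detects a repeat, and computes a signal $\mathrm{on}_s(g)$ for every group. The signal is true exactly when the position is not a repeat and $g$ is the left group $x+a$ or the right group $x+2a$.

The *index* of the step is $i$ for left groups and $i'$ for right groups, written with $\log d$ bits. Define
$$\mathrm{enable}(g)=\bigvee_s\mathrm{on}_s(g),\qquad \mathrm{digit}(g,t,c)=\bigvee_s\Big(\mathrm{on}_s(g)\wedge[\text{bit $t$ of the index of step $s$ is $c$}]\Big).$$
Let $\mathrm{select}(g,i,c)=\bigwedge_t\mathrm{digit}(g,t,i_t)$, where $i_t$ is bit $t$ of $i$. The exception is that left vertices with $c=1$ are never selected.

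For a right group $g$, let $\mathrm{value}(g,c)=\bigvee_{i'}\mathrm{read}(g,i',c)$. Rail $c$ of the bit returned in step $s$ is the OR of $\mathrm{on}_s(g)\wedge\mathrm{value}(g,c)$ over all right groups $g$. Rail 0 is also activated by a repeat. The island has $\tilde O(d^2)$ vertices in total.

**Connecting the islands.** The XORs of odd steps are computed in layer 0, and those of even steps in layer $\lambda$. Each rail of a new seed is carried to the opposite end by one single-input gate per layer. There the seed supplies the positions for the next step and, when required, the slices for the next bank. Each layer has $\tilde O(\Sigma J)=\tilde O(d^3/\lambda)$ vertices.

Divide the vertices into *cells* of size $\tilde O(d^2)$. Each island is one cell, and each layer is split into $d/\lambda$ cells. There are $\tilde O(d^2/\lambda)$ cells in all.

Add to each cell an *alarm* vertex of threshold 1. Choose a main alarm in each layer, and join the main alarms in a path. Join every other alarm to the main alarm of its layer, or of the layer to which its island is attached. Let $o$ be the main alarm of layer $\lambda$, and let rail 1 of the answer feed $o$.

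**The closure.** Run the chain, and give every gate the value described above. Let $X^*$ consist of:

- all vertices of true gates, and the helpers they feed;
- for each lookup of a position $(a,i,i')$ in slice $x$ that is not a repeat, the left vertex $(x+a,i,0)$ and the right vertex $(x+2a,i',M[x,(a,i,i')])$;
- all alarms, if the answer is 1.

Lookups in the same table have distinct values of $a$, so they use distinct groups. Hence every gate's value agrees with its inputs. By induction over the steps, all of $X^*$ gets activated. In particular, the left vertex of a lookup has $d+2$ active helpers, and the right vertex has $d+2$ active helpers and the left vertex.

We now check that $X^*$ is closed. For false gates, inactive helpers and inactive alarms this is immediate from the construction. A table vertex in a group that is not enabled has no active helpers, and it has at most $J\le d$ active neighbors in the table.

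Next consider enabled groups $x+a$ on the left and $x+2a'$ on the right. They have edges between them only if $2a'-a\in A$. Since $A$ has no progression, this forces $a=a'$. So a vertex in an enabled group has at most one active neighbor in the table. If it is not selected, it has at most $d+1$ active neighbors in all.

The only remaining table vertices outside $X^*$ are the selected right vertices with the wrong bit. Such a vertex is not adjacent to the left vertex of its lookup, so it has $d+2<d+3$ active neighbors.

Thus $X^*$ is the closure, and the alarms are activated exactly when the answer is 1.

**From thresholds to cores.** Let $b=\tilde O(d^2)$ bound all cell sizes, degrees and thresholds in $H$, and put $k=b+4$. For each cell, do the following.

1. Add sets $Q_1,Q_2$ of size $k-2$ and sets $W_1,W_2$ of size $k$. Join $Q_1$ completely to $W_1$, and $Q_2$ completely to $W_2$.
2. Add a cycle through the alarm of the cell and all of $W_1\cup W_2$.
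3. Join each original vertex $v$ of the cell to enough vertices of $Q_1\cup Q_2$ to make its degree exactly $k-1+\theta(v)$.

Step 3 needs between 1 and $2k-5$ edges for each $v$. This number does not depend on the tables, so the same edges can always be used. This proves (iii). The new vertices join the island or layer of their cell, which gives (i). The total number of vertices is $\tilde O(d^4/\lambda)$.

Each enlarged cell has diameter at most 7, and the alarms form a tree of diameter at most $\lambda+2$. This proves (ii). Every vertex is within distance $\lambda+8$ of $o$, so attaching leaves to $o$ preserves the diameter bound.

It remains to prove (iv). Suppose that the answer is 0, and delete $X^*$. Each remaining vertex $v$ of $H$ loses at most $\theta(v)-1$ neighbors, so it keeps at least $k$. The alarms remain, so each $W$-vertex has degree $k$. Each $Q$-vertex has degree at least $k$. Hence $o$ is in the $k$-core.

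Suppose that the answer is 1. The vertices of $X^*$ can be deleted in order of activation, each having degree below $k$ at its turn. This deletes all alarms, after which the $W$-vertices can be deleted along their cycles. Each $Q$-vertex then has at most $b<k$ neighbors and can be deleted. What remains is a subgraph of $H$, with maximum degree at most $b$. So the $k$-core is empty. ∎
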